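\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\title{Optimal classes of small data for nonlinear elastic wave equations
with viscoelastic term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\KK}{\mathcal K}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which $L^2$-based Besov norms of the initial data give
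small data global existence for quadratic elastic wave equations with
viscoelastic damping in $\R^3$. It suffices that $(\nabla f_0,f_1)$ be small in
$\dot B^{1}_{2,1}$ at low frequencies and in
$\dot B^{3/2}_{2,1}\times\dot B^{1/2}_{2,1}$ at high frequencies. If a
regularity or summability index is relaxed at either end, then, for an explicit
nonlinearity and all Lam\'e constants, there are arbitrarily small Schwartz data
whose solutions blow up in finite time. The known $L^2$ decay rates and
asymptotic profile hold without smallness in $L^1$.
\end{abstract}

\section{Introduction}

The subject of this paper is the quasi-linear elastic system with strong damping
\begin{equation}\label{eq:main}
\left\{
\begin{split}
&\LL u:=\partial_t^2u-\mu\Delta u-(\lambda+\mu)\nabla{\rm div}\,u
-\nu\Delta\partial_tu=F(u),\quad t>0,\ x\in\R^3,\\
&u(0,x)=f_0(x),\quad \partial_tu(0,x)=f_1(x),
\end{split}
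\right.
\end{equation}
for an $\R^3$-valued displacement $u$. Throughout, $\mu>0$, $\lambda+2\mu>0$,
$\nu>0$ and $F(u)=\nabla u\nabla^2u$. The last expression means that each
component of $F(u)$ is a real linear combination of products
$\partial_au_b\,\partial_c\partial_du_e$. No symmetry or null condition is
imposed.

For $\lambda+\mu=0$, Ponce \cite{P} constructed small global solutions, and
Jonov and Sideris \cite{JS} related the lifespan to the viscosity and to the size
of the data in weighted Sobolev spaces. Kagei and Takeda
\cite[Theorem 1.1]{KT1} treated all admissible Lam\'e constants. They proved that
if
\begin{equation}\label{eq:KTnorm}
\|\nabla f_0\|_{1}+\|\nabla^3f_0\|_{2}+\|f_1\|_{1}+\|f_1\|_{H^1}
\end{equation}
is small, then there is a global solution
$u\in C([0,\infty);\dot H^3\cap\dot H^1)\cap C^1([0,\infty);H^1)$ with
\begin{equation}\label{eq:KTdecay}
\begin{split}
\|\nabla^\alpha u(t)\|_2&\le C(1+t)^{-\frac14-\frac\alpha2},\quad 1\le\alpha\le3,\\
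\|\nabla^\alpha\partial_tu(t)\|_2&\le C(1+t)^{-\frac34-\frac\alpha2},\quad 0\le\alpha\le1.
\end{split}
\end{equation}
They also obtained smoothing estimates and asymptotic profiles. Their subsequent
papers on $L^p$-Sobolev spaces \cite{KT2} and on time periodic solutions
\cite{KT3} retain the smallness of \eqref{eq:KTnorm}.

More is known for the compressible Navier--Stokes equations, whose linearization
is similar. Danchin \cite{D} obtained global solutions in hybrid Besov spaces,
with the low frequencies small in $\dot B^{1/2}_{2,1}$, the space dictated by the
parabolic scaling. Dispersion of sound waves has been used to enlarge the class of
data by Fang, Zhang and Zi \cite{FZZ}, and in an $L^p$ setting by Guo, Song and
Yang and by Chen and Guo; see \cite{CG}.

Our aim is to find the exact smallness condition for \eqref{eq:main}. Let
$\Delta_j$ be the Fourier projection to $2^j\le|\xi|<2^{j+1}$. For $f=(f_0,f_1)$
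we put
\[
e_j(f):=\|\nabla\langle\nabla\rangle\Delta_jf_0\|_2+\|\Delta_jf_1\|_2,
\]
\[
\|f\|_{s_L,q_L;\,s_H,q_H}:=\|2^{js_L}e_j(f)\|_{\ell^{q_L}(j<0)}
+\|2^{js_H}e_j(f)\|_{\ell^{q_H}(j\ge0)} .
\]
This norm measures the low frequencies of $(\nabla f_0,f_1)$ in
$\dot B^{s_L}_{2,q_L}$ and the high frequencies of $(f_0,f_1)$ in
$B^{s_H+2}_{2,q_H}\times B^{s_H}_{2,q_H}$. The quantity \eqref{eq:KTnorm}
dominates $\|f\|_{-3/2,\infty;\,1,2}$. We work in the much larger space $\YY$
with the norm
\[
\|f\|_\YY:=\|f\|_{1,1;\,1/2,1}=\sum_{j\in\mathbb Z}\rho_je_j(f),\qquad
\rho_j:=\min\{2^j,2^{j/2}\}.
\]
Here $\widehat{\nabla f_0}$ and $\hat f_1$ are locally integrable, and $f_0$ is
taken modulo constants. By a solution on an interval $I$ we mean a distribution
solution with $\uu:=(u,\partial_tu)\in C(I;\YY)$.

\begin{thm}\label{thm:global}
There is $\varepsilon_0>0$, depending only on $\lambda,\mu,\nu$ and $F$, such
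that \eqref{eq:main} has a unique global solution whenever
$\|f\|_\YY\le\varepsilon_0$. It satisfies $\|\uu(t)\|_\YY\le C\|f\|_\YY$ for
$t\ge0$, and $\|\uu(t)\|_\YY\to0$ as $t\to\infty$.
\end{thm}

Stronger norms of the data only have to be finite in order to give decay. Put
\[
\mathcal P:=\frac{\xi\otimes\xi}{|\xi|^2},\qquad
\mathcal G^{(\beta)}(t,\xi):=e^{-\frac{\nu|\xi|^2t}2}
\frac{\sin(\beta|\xi|t)}{\beta|\xi|}.
\]

\begin{thm}\label{thm:decay}
Let $u$ be the solution in Theorem \ref{thm:global}.

{\rm(i)} If $-\frac32\le s<1$ and $\|f\|_{s,\infty;\,1,2}<\infty$, then
$u\in C([0,\infty);\dot H^3)$, and for integers $\alpha>s$,
\[
\|\nabla^{\alpha+1}u(t)\|_2\le C(1+t)^{-\frac{\alpha-s}2}\ \ (0\le\alpha\le2),\qquad
\|\nabla^{\alpha}\partial_tu(t)\|_2\le C(1+t)^{-\frac{\alpha-s}2}\ \ (0\le\alpha\le1).
\]

{\rm(ii)} If \eqref{eq:KTnorm} is finite, however large, then
$u\in C([0,\infty);\dot H^3\cap\dot H^1)\cap C^1([0,\infty);H^1)$,
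\eqref{eq:KTdecay} holds, and
\[
\|\nabla^\alpha(u(t)-G(t))\|_2=o(t^{-\frac14-\frac\alpha2})\quad(t\to\infty),
\qquad1\le\alpha\le3 .
\]
Here $M:=\int f_1\,dx+\int_0^\infty\!\!\int F(u)\,dx\,dt$ and
\[
G(t,x):=(2\pi)^{-3}\int e^{ix\cdot\xi}
\big\{\mathcal G^{(\sqrt{\lambda+2\mu})}\mathcal P
+\mathcal G^{(\sqrt\mu)}(\mathcal I_3-\mathcal P)\big\}M\,d\xi .
\]
\end{thm}

We next show that Theorem \ref{thm:global} cannot be improved in this scale of
spaces. Define a real nonlinearity $F_*$ of the form $\nabla u\nabla^2u$ by
\begin{equation}\label{eq:Fstar}
F_{*1}=0,\qquad F_{*2}+iF_{*3}=\partial_1(z^2),\qquad
z=z[u]:=\partial_1(u_2+iu_3)-(\partial_2+i\partial_3)u_1 .
\end{equation}
We say that Schwartz data \emph{blow up} at $T_*<\infty$ if there is a smooth
solution on $[0,T_*)$ with $\int_0^{T_*}\|\nabla u\|_\infty\,dt=\infty$, and
there is no solution on $[0,T_*]$.

\begin{thm}\label{thm:blowup}
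Let $F=F_*$, and let $\lambda,\mu,\nu$ be any admissible constants. For each of
the following properties there is a sequence of real Schwartz data
$(f_0^{(m)},0)$, all of which blow up in finite time, with that property.

{\rm(i)} The supports of $\hat f_0^{(m)}$ shrink to the origin, and
$\|\nabla f_0^{(m)}\|_{\dot B^1_{2,q}}\to0$ for every $q>1$. In particular,
$\|\nabla^2f_0^{(m)}\|_{H^N}\to0$ for every $N$.

{\rm(ii)} The supports of $\hat f_0^{(m)}$ recede to infinity,
$\|\nabla f_0^{(m)}\|_{\dot B^{3/2}_{2,q}}\to0$ for every $q>1$, and the blow-up
times tend to $0$.
\end{thm}

\begin{cor}\label{cor:iff}
Let $s_L,s_H\in\R$ and $1\le q_L,q_H\le\infty$. The following are equivalent.

{\rm(a)} For every $F=\nabla u\nabla^2u$, all Schwartz data with sufficiently
small $\|f\|_{s_L,q_L;\,s_H,q_H}$ have global solutions.

{\rm(b)} Either $s_L<1$ or $(s_L,q_L)=(1,1)$; and either $s_H>\frac12$ or
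$(s_H,q_H)=(\frac12,1)$.
\end{cor}

The proofs also give the dependence on the viscosity.

\begin{cor}\label{cor:nu}
Fix $\lambda,\mu,F$ and an integer $N\ge2$. Let $\varepsilon_N(\nu)$ be the
radius of the largest open ball about $0$ in $H^{N+1}\times H^N$ whose elements
all have global solutions. Then $\varepsilon_N(\nu)\ge c\sqrt\nu$ for
$0<\nu\le1$. If $F=F_*$, then also $\varepsilon_N(\nu)\le C\sqrt\nu$.
\end{cor}

\begin{rem}
The low frequency condition in Theorem \ref{thm:global} is half a derivative
weaker than the parabolic scaling suggests, and it allows infinite energy. The
gain comes from a bilinear estimate for free waves of the type introduced by
Klainerman and Machedon \cite{KM}; see also \cite{FK}.
\end{rem}

\begin{rem}
The proof of Theorem \ref{thm:blowup} uses complex functions with spectrum in a
half space. Such functions appear in the work of Li and Sinai \cite{LS} and of
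Khanal, Wu, Yuan and Zhang \cite{KWYZ}; see also Pol\'a\v cik and \v Sver\'ak
\cite{PS} for blow-up in the complex Burgers equation. Part (ii) follows the
positivity argument of Montgomery-Smith \cite{MS}.

In part (i) the propagator oscillates and positivity is lost. We pile up long
waves along one characteristic, in the spirit of Lindblad's counterexamples
\cite{L}, so that they amplify a shorter wave by an exponentially large factor.
On the other hand, we show that a solution which does not blow up continues
holomorphically in $(t,x)$, and that the equation then forces a much smaller
bound. This last step is a growth comparison like the one in Malmquist's theorem
on ordinary differential equations.
\end{rem}

\begin{rem}
Optimality is asserted for the class of all $F=\nabla u\nabla^2u$, which is the
class in \cite{KT1}. The term $F_*$ is in divergence form but does not come from
a stored energy. We do not determine the thresholds for hyperelastic or null
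nonlinearities, or those in $L^p$-based spaces with $p>2$.
\end{rem}

Section 2 contains the linear estimates. Theorems \ref{thm:global} and
\ref{thm:decay} are proved in sections 3 and 4. Sections 5 and 6 treat blow-up
from high and from low frequencies, and the corollaries are deduced in section 7.

\section{Preliminaries}

\subsection{Notation}
The norm of $L^p(\R^3)$ is written $\|\cdot\|_p$. We normalize the Fourier
transform by $g(x)=\int e^{ix\cdot\xi}\hat g(\xi)\,d\xi$, so that
$\widehat{gh}=\hat g*\hat h$ and $\|g\|_\infty\le\|\hat g\|_1$. We write
$\xi=(\xi_1,\xi')$, $x=(x_1,x')$ and $|D|=\sqrt{-\Delta}$. In sections 2--4 we set
\[
u_j:=\Delta_ju,\qquad\kappa_j:=\min\{4^j,1\},\qquad w_j(t):=(1+\kappa_jt)^2 .
\]
By the Cauchy--Schwarz inequality, $\|\widehat{\Delta_jg}\|_1\le
C2^{3j/2}\|\Delta_jg\|_2$. Hence
\begin{equation}\label{eq:bern}
\|\widehat{\nabla u_j}\|_1+2^{-j}\|\widehat{\nabla^2u_j}\|_1\le C\rho_je_j(\uu),\qquad
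\|\nabla^2u_j\|_2+2^j\|\nabla u_j\|_2\le Ce_j(\uu).
\end{equation}
The projections $\mathcal P$ and $\mathcal I_3-\mathcal P$ split $\LL u=g$ into
scalar equations
\begin{equation}\label{eq:ode}
y''+\nu|\xi|^2y'+\beta^2|\xi|^2y=\hat g,\qquad
\beta\in\{\sqrt{\lambda+2\mu},\sqrt\mu\}.
\end{equation}
We denote by $\KK_0^{(\beta)}(t,\xi)$ and $\KK_1^{(\beta)}(t,\xi)$ the solutions
of the homogeneous equation with data $(1,0)$ and $(0,1)$.

\subsection{Estimates for the strongly damped linear system}
For a solution $u$ of the linear problem on $[0,\infty)$ we put
\[
a_j(u):=e_j(\uu(0))+\int_0^\infty w_j(t)\|\Delta_j\LL u(t)\|_2\,dt .
\]

\begin{lem}\label{lem:linear}
There are $c,C>0$, independent of $j$, such that
\begin{gather}
e_j(\uu(t))\le Ce^{-c\kappa_jt}e_j(\uu(0))
+C\int_0^te^{-c\kappa_j(t-\tau)}\|\Delta_j\LL u(\tau)\|_2\,d\tau,\label{eq:lin1}\\
\sup_{t\ge0}w_j(t)e_j(\uu(t))+\kappa_j\int_0^\infty w_j(t)e_j(\uu(t))\,dt
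\le Ca_j(u).\label{eq:lin2}
\end{gather}
\end{lem}

\begin{proof}
For a solution of \eqref{eq:ode}, the quantity
$\mathcal E=|y'|^2+|y'+\nu|\xi|^2y|^2+2\beta^2|\xi|^2|y|^2$ is comparable to
$|y'|^2+|\xi|^2\langle\xi\rangle^2|y|^2$, and
\[
\tfrac12\mathcal E'\le-\nu|\xi|^2|y'|^2-\nu\beta^2|\xi|^4|y|^2
+C\mathcal E^{1/2}|\hat g|
\le-c|\xi|^2\langle\xi\rangle^{-2}\mathcal E+C\mathcal E^{1/2}|\hat g| .
\]
Integration and Minkowski's inequality give \eqref{eq:lin1}. Then \eqref{eq:lin2}
follows from $w_j(t)\le w_j(\tau)w_j(t-\tau)$.
\end{proof}

\subsection{Estimates for the linear wave equation}
For equal speeds the next estimate is classical \cite{KM,FK}. We give the proof,
since two speeds are needed.

\begin{lem}\label{lem:free}
Let $\alpha,\beta\in\R\setminus\{0\}$ and $\supp\hat g\subset\{|\eta|\le R\}$. Then
\[
\|e^{i\alpha t|D|}g\cdot e^{i\beta t|D|}h\|_{L^2(\R\times\R^3)}
\le C_{\alpha,\beta}R\,\|g\|_2\|h\|_2 .
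\]
\end{lem}

\begin{proof}
Conjugating a factor does not change the left side, so we may assume
$\alpha,\beta>0$. By Plancherel's theorem and the Cauchy--Schwarz inequality, it
suffices to bound
\[
J:=\int_{|\eta|\le R}\delta_0(\tau-\alpha|\eta|-\beta|\xi-\eta|)\,d\eta
\]
by $CR^2$, where $\delta_0$ is the Dirac measure. In the variables $r=|\eta|$,
$r'=|\xi-\eta|$ the volume element is $2\pi|\xi|^{-1}rr'\,dr\,dr'$, and
$|r-r'|\le|\xi|$. On the line $\alpha r+\beta r'=\tau$, this confines $r$ to an
interval of length at most $\min\{R,2|\xi|\}$. Also $rr'\le R(R+|\xi|)$. Therefore
\[
J\le\frac{2\pi}{\beta|\xi|}R(R+|\xi|)\min\{R,2|\xi|\}\le\frac{6\pi}\beta R^2 .
\qedhere
\]
\end{proof}

\section{Global existence of solutions}

Let $\XX$ be the space of solutions of the linear problem with
$\|u\|_\XX:=\sum_j\rho_ja_j(u)<\infty$. The map $u\mapsto(\uu(0),\LL u)$
identifies $\XX$ with the product of $\YY$ and a weighted $L^1$ space, so $\XX$ is
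complete. By \eqref{eq:lin2} and dominated convergence, every $u\in\XX$ satisfies
$\uu\in C([0,\infty);\YY)$, $\|\uu(t)\|_\YY\le C\|u\|_\XX$ and
$\|\uu(t)\|_\YY\to0$.

\subsection{Bilinear estimates}
For $j\le k$ we put
\[
\Pi_{jk}(u,v):=|\nabla u_j||\nabla^2v_k|+|\nabla^2u_j||\nabla v_k|.
\]
By \eqref{eq:bern},
\begin{equation}\label{eq:fixed}
\|\Pi_{jk}(u,v)(t)\|_2\le C\rho_je_j(\uu(t))\,e_k(\vv(t)).
\end{equation}

\begin{prop}\label{prop:bilinear}
For $j\le k$ and $u,v\in\XX$,
\[
\int_0^\infty w_k(t)\|\Pi_{jk}(u,v)(t)\|_2\,dt\le C\rho_ja_j(u)a_k(v).
\]
\end{prop}

\begin{proof}
For $k\ge0$ we have $\kappa_k=1$, and the claim follows from \eqref{eq:fixed} and
\eqref{eq:lin2}.

Let $k<0$. We regard $u_j$ as a solution of the undamped elastic system with the
force $\Delta_j\LL u+\nu\Delta\partial_tu_j$. The $L^2$ norm of this force is at
most $Cg_j(u;t)$, where
\[
g_j(u;t):=\kappa_je_j(\uu(t))+\|\Delta_j\LL u(t)\|_2 .
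\]
Let $I$ be an interval of length $4^{-k}$ and $t_*\in I$. By Duhamel's formula,
$\nabla u_j(t)$ is a sum of terms
\[
e^{i\beta t|D|}\Big(\phi+\int_{t_*}^t\psi(\tau)\,d\tau\Big),\qquad
\beta\in\{\pm\sqrt{\lambda+2\mu},\pm\sqrt\mu\},
\]
where $\phi,\psi$ have frequencies in the $j$-th annulus,
$\|\phi\|_2\le Ce_j(\uu(t_*))$ and $\|\psi(\tau)\|_2\le Cg_j(u;\tau)$. The same
holds for $\nabla v_k$. Lemma \ref{lem:free} and Minkowski's inequality give
\[
\|\Pi_{jk}\|_{L^2(I\times\R^3)}\le C2^{j}2^k
\Big(\inf_Ie_j(\uu)+\int_Ig_j(u;t)\,dt\Big)
\Big(\inf_Ie_k(\vv)+\int_Ig_k(v;t)\,dt\Big).
\]
The first bracket is at most $Ca_j(u)$ by \eqref{eq:lin2}. Since
$|I|=\kappa_k^{-1}$, the second is at most $2\int_Ig_k(v;t)\,dt$. The
Cauchy--Schwarz inequality in $t$ gives the factor $|I|^{1/2}=2^{-k}$, and the
values of $w_k$ on $I$ are comparable. Hence
\[
\int_Iw_k\|\Pi_{jk}\|_2\,dt\le C2^ja_j(u)\int_Iw_k\,g_k(v;t)\,dt .
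\]
We sum over a partition of $[0,\infty)$ and apply \eqref{eq:lin2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
Write $F(u)=F(u,u)$, where $F(u,v)=\nabla u\nabla^2v$ is bilinear. For $j\le k$,
both $F(u_j,v_k)$ and $F(v_k,u_j)$ are bounded pointwise by $C\Pi_{jk}(u,v)$.
They are annihilated by $\Delta_l$ unless $l\le k+1$, and in that case
$w_l\le Cw_k$. Thus Proposition \ref{prop:bilinear} gives
\begin{equation}\label{eq:tame}
\int_0^\infty w_l\|\Delta_lF(u,v)\|_2\,dt\le
C\|u\|_\XX\sum_{k\ge l-1}a_k(v)+C\|v\|_\XX\sum_{k\ge l-1}a_k(u).
\end{equation}
Let $\Phi[u]$ be the solution of $\LL\Phi[u]=F(u)$ with data $f$. Since
$\sum_{l\le k+1}\rho_l\le C\rho_k$, we obtain
\[
\|\Phi[u]\|_\XX\le\|f\|_\YY+C\|u\|_\XX^2,\qquad
\|\Phi[u]-\Phi[v]\|_\XX\le C(\|u\|_\XX+\|v\|_\XX)\|u-v\|_\XX .
\]
For small $\varepsilon_0$, $\Phi$ is a contraction on the ball
$\|u\|_\XX\le2\|f\|_\YY$. Its fixed point is the required solution.

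For uniqueness, we sum \eqref{eq:fixed} in the same way to get
$\sum_l\rho_l\|\Delta_lF(u,v)\|_2\le C\|\uu\|_\YY\|\vv\|_\YY$ at each time. By
\eqref{eq:lin1}, two solutions with the same data satisfy
\[
\|(\uu-\vv)(t)\|_\YY\le C\int_0^t(\|\uu\|_\YY+\|\vv\|_\YY)\|\uu-\vv\|_\YY\,d\tau,
\]
and Gronwall's inequality shows that they coincide. \qed

\section{Decay properties and asymptotic profiles}

\begin{proof}[Proof of Theorem \ref{thm:decay} {\rm(i)}]
By \eqref{eq:tame}, the iterates $u^{(0)}=0$, $u^{(m+1)}=\Phi[u^{(m)}]$ satisfy
\[
a_l(u^{(m+1)})\le e_l(f)+C\varepsilon_0\sum_{k\ge l-1}a_k(u^{(m)}).
\]
Write $a_l=a_l(u)$. We take $\varepsilon_0$ small enough, independently of $f$
and $s$. Young's inequality for sequences, induction and Fatou's lemma then give
\[
\|2^{\gamma l}a_l\|_{\ell^p(\mathbb Z)}\le2\|2^{\gamma l}e_l(f)\|_{\ell^p(\mathbb Z)},
\qquad\tfrac18\le\gamma\le1,\quad p=2,\infty .
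\]
Consequently $\sum_l4^la_l^2<\infty$, and
\begin{equation}\label{eq:gamma}
a_l\le C2^{-\gamma l}\qquad(l<0)
\end{equation}
holds with $\gamma=\max\{s,\frac18\}$.

We now lower $\gamma$ to $s$, without any further smallness. Let $l\le-2$ and
$j\le k$. A product of frequencies $2^j$ and $2^k$ contributes to $\Delta_lF(u)$
only if $|k-l|\le1$, or if $k\ge l+2$ and $j\ge k-1$. We use
\[
\|\Delta_l(g_jh_k)\|_2\le C2^{\frac32\min\{j,l\}}\|g_j\|_2\|h_k\|_2
\]
together with \eqref{eq:lin2}. The terms with $k\ge0$ contribute at most
$C2^{3l/2}$, and so
\[
a_l\le e_l(f)+C\sum_{|k-l|\le1}\sum_{j\le k}2^{\frac{3j}2-k}a_ja_k
+C2^{\frac{3l}2}\Big(1+\sum_{l+2\le k<0}2^{-k}a_k(a_k+a_{k-1})\Big).
\]
If \eqref{eq:gamma} holds with some $\gamma\le\frac18$, $\gamma\ne-\frac12$, the
right side is at most $C(2^{-sl}+2^{(\frac12-2\gamma)l}+2^{3l/2})$. Hence
\eqref{eq:gamma} holds with $\max\{s,2\gamma-\frac12\}$ in place of $\gamma$.
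Applying this with $\gamma=\frac18,-\frac14,-1$ in turn, as long as $\gamma>s$, we
reach $\gamma=s$. By \eqref{eq:lin2},
\begin{equation}\label{eq:blocks}
e_j(\uu(t))\le C2^{-sj}(1+4^jt)^{-2}\quad(j<0),\qquad
\sum_{j\ge0}4^je_j(\uu(t))^2\le C(1+t)^{-4}.
\end{equation}
For $0<\alpha-s<4$ we have
$\sum_{j<0}2^{(\alpha-s)j}(1+4^jt)^{-2}\le C(1+t)^{-(\alpha-s)/2}$, which gives the
decay estimates. Continuity in $t$ in each of these norms follows from
\eqref{eq:lin2} by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay} {\rm(ii)}]
Part (i) with $s=-\frac32$ gives the regularity and \eqref{eq:KTdecay}. Thus
$\|F(u)(t)\|_1\le C(1+t)^{-2}$, and $M$ is well defined.

Fix $R>1$ and let $\Omega_t=\{R^{-1}\le\sqrt t\,|\xi|\le R\}$. By
\eqref{eq:blocks} and the formula for $G$, the frequencies outside $\Omega_t$
contribute at most $CR^{-1/2}t^{-\frac14-\frac\alpha2}+Ct^{-2}$ to
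$\|\nabla^\alpha u\|_2+\|\nabla^\alpha G\|_2$ for large $t$.

For small $\xi$, the functions $\KK_0^{(\beta)}$ and $|\xi|\KK_1^{(\beta)}$ are
bounded, and
\[
\KK_1^{(\beta)}(t,\xi)=e^{-\nu|\xi|^2t/2}\,\frac{\sin\omega t}{\omega},\qquad
\omega=\beta|\xi|+O(|\xi|^3).
\]
So for each fixed $\tau\ge0$,
$|\xi|\big(\KK_1^{(\beta)}(t-\tau,\xi)-\mathcal G^{(\beta)}(t,\xi)\big)\to0$
uniformly on $\Omega_t$. The function $\widehat{\nabla f_0}=i\xi\otimes\hat f_0$ is
continuous. Its value at $0$ has the form $\xi\otimes a(\xi)$ for every direction
$\xi$, and therefore vanishes. Duhamel's formula and dominated convergence in
$\tau$ now give $\sup_{\Omega_t}|\xi||\hat u-\hat G|\to0$. Hence $\Omega_t$
contributes $o(t^{-\frac14-\frac\alpha2})$. Letting $R\to\infty$ finishes the proof.
\end{proof}

\section{Blow-up from high frequency parts}

\subsection{Reduction to a scalar equation}
In this section and the next, $F=F_*$. The substitution
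$u=\mu x_0\tilde u(t/t_0,x/x_0)$ with $t_0=\nu/(2\mu)$ and $x_0=\sqrt\mu\,t_0$
preserves $F_*$. We may therefore assume $\mu=1$ and $\nu=2$.

The operator $u\mapsto z[u]$ in \eqref{eq:Fstar} annihilates gradients. So for
every $\lambda$, the function $z=z[u]$ satisfies the closed equation
\begin{equation}\label{eq:z}
\partial_t^2z-\Delta z-2\Delta\partial_tz=\partial_1^2(z^2).
\end{equation}
We shall choose $\hat z_0\in C_c^\infty(\{\xi_1>0\})$ with $|\xi'|\le\xi_1$ on its
support, and put
\begin{equation}\label{eq:data}
f_0={}^t(0,\ \re\partial_1^{-1}z_0,\ \im\partial_1^{-1}z_0),\qquad f_1=0 .
\end{equation}
Then $z[f_0]=z_0$ and $\|\Delta_j\nabla f_0\|_2\le C\|\Delta_jz_0\|_2$. With
$\KK_j=\KK_j^{(1)}$, equation \eqref{eq:z} becomes
\begin{equation}\label{eq:zint}
\hat z(t)=\KK_0(t)\hat z_0-\int_0^t\xi_1^2\KK_1(t-\tau)\,(\hat z*\hat z)(\tau)\,d\tau .
\end{equation}
Writing $r=|\xi|$ and $\sigma_\pm=-r^2\pm\sqrt{r^4-r^2}$, we have
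\begin{equation}\label{eq:K}
\KK_1=\frac{e^{\sigma_+t}-e^{\sigma_-t}}{\sigma_+-\sigma_-},\qquad
\KK_0=e^{\sigma_+t}-\sigma_+\KK_1 .
\end{equation}
These are entire functions of $t$.

\begin{lem}\label{lem:K}
If $0\le\arg t\le\frac\pi4$, then $|\KK_0|+(r+r^2)|\KK_1|\le Ce^{r\im t}$.
\end{lem}

\begin{proof}
We have $\re\sigma_\pm\le0$, $|\im\sigma_\pm|\le r$ and
$|\sigma_\pm|\le C(r+r^2)$. If $r\notin[\frac12,2]$, then
$|\sigma_+-\sigma_-|\ge c(r+r^2)$, and the claim follows. If $r\in[\frac12,2]$,
then $\re\sigma_\pm\le-\frac14$, and
\[
|\KK_1|=\Big|t\int_0^1e^{(\vartheta\sigma_++(1-\vartheta)\sigma_-)t}\,d\vartheta\Big|
\le|t|e^{-\re t/4}e^{r\im t}\le Ce^{r\im t}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:local}
{\rm(i)} The problem with data \eqref{eq:data} has a smooth solution on a maximal
interval $[0,T_*)$, on which $\hat z\in C([0,T_*);L^1)$. If $T_*<\infty$, the data
blow up at $T_*$.

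{\rm(ii)} Let $\supp\hat z_0\subset\{\xi_1\ge c\}$ with $c>0$, and let
$\hat z^{(m)}$ be the Picard iterates of \eqref{eq:zint}, starting from
$\hat z^{(0)}=0$. They are continuous in $(t,\xi)$, entire in $t$, and supported
in $\{\xi_1\ge c\}$. On $\{\xi_1<(m+1)c\}$ we have $\hat z^{(m')}=\hat z^{(m)}$
for all $m'\ge m$ and $t\in\mathbb C$, and $\hat z=\hat z^{(m)}$ for $0\le t<T_*$.
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:K}, the multipliers in \eqref{eq:zint} are bounded for
$t\ge0$. So \eqref{eq:zint} is locally uniquely solvable in each of the algebras
$H^N$, $N\ge2$, and $\{\hat z\in L^1\}$. The inequality
$\|z^2\|_{H^N}\le C\|z\|_\infty\|z\|_{H^N}$ and Gronwall's lemma show that the
lifespan $T_*$ does not depend on $N$, and that
$\int_0^{T_*}\|z\|_\infty\,dt=\infty$ if $T_*<\infty$. We recover $u$ by solving
the linear system whose force is given by \eqref{eq:Fstar} with this $z$; linear
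uniqueness gives $z[u]=z$. For any solution $v$ on $[0,T]$, \eqref{eq:bern} shows
that $\widehat{z[v]}\in C([0,T];L^1)$. Hence $z[v]=z$ and $T<T_*$.

(ii) Let $\chi$ be the indicator function of $\{\xi_1<c\}$. Since
$\|\chi(\hat z*\hat z)\|_1\le2\|\hat z\|_1\|\chi\hat z\|_1$, Gronwall's lemma gives
$\chi\hat z=0$. If two functions are supported in $\{\xi_1\ge c\}$ and agree for
$\xi_1<a$, then their convolution squares agree for $\xi_1<a+c$. All the
assertions follow by induction. The iterates have compact support in $\xi$, so
the convolutions are well defined.
\end{proof}

From now on, $\hat z(t,\xi)$ denotes the pointwise limit of the iterates. It is
entire in $t$ for each $\xi$, whether or not the solution blows up, and it
satisfies \eqref{eq:zint} with the integral taken along the segment $[0,t]$.

\subsection{Proof of Theorem \ref{thm:blowup} (ii)}
Let $0\le\psi\in C_c^\infty$ have integral $1$ and support in
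$\{1\le\xi_1\le2,\ |\xi'|\le\xi_1\}$. For $A\ge1$ and $n\ge1$ put
\[
\hat z_0=-\frac An\sum_{j=n+1}^{2n}2^{-3j}\psi(2^{-j}\xi).
\]
Then $\|\hat z_0\|_1=A$ and $\|\nabla f_0\|_{\dot B^{3/2}_{2,q}}\le CAn^{\frac1q-1}$.

All iterates are supported in $\{\xi_1\ge2,\ |\xi'|\le\xi_1\}$, since this set is
closed under addition. There $-1\le\sigma_+<0$ and
$r^2\le\sigma_+-\sigma_-\le2r^2$. By \eqref{eq:K},
\[
\KK_0\ge e^{-t},\qquad\xi_1^2\KK_1\ge\tfrac14e^{-t}(1-e^{-t})\qquad(t\ge0).
\]
It follows that $\hat z\le0$. Integrating \eqref{eq:zint} in $\xi$ gives
\[
\|\hat z(t)\|_1\ge y(t):=\frac A3+c\int_0^t(t-\tau)\|\hat z(\tau)\|_1^2\,d\tau,
\qquad0\le t<\min\{1,T_*\}.
\]
Thus $y''\ge cy^2$, $y(0)=A/3$ and $y'(0)=0$, which forces $T_*\le CA^{-1/2}$ for
large $A$. It remains to let $A\to\infty$ with $n\ge e^A$. \qed

\section{Blow-up from low frequency parts}

\subsection{Rescaling and choice of the data}
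The construction has parameters $A\ge20$, $n\in\mathbb N$ and
$0<\delta\le2^{-3n}$. Constants in this section are independent of all three.
We pass to a moving frame with the paraxial scaling of nonlinear acoustics:
\[
z(t,x)=\delta Z(T,X,Y),\qquad T=\delta^2t,\quad X=\delta(x_1-t),\quad
Y=\delta^{3/2}x' .
\]
Then \eqref{eq:z} becomes $P_\delta Z=\partial_X^2(Z^2)$, where
\[
P_\delta:=\delta\partial_T^2-2\partial_T\partial_X-\Delta_Y
-2(\partial_X^2+\delta\Delta_Y)(\delta\partial_T-\partial_X).
\]
This is a third order operator whose coefficients are bounded uniformly in
$\delta$.

Let $\theta=(k,\eta)$ be dual to $(X,Y)$, so that
$\xi=(\delta k,\delta^{3/2}\eta)$. For $k>0$ put
\[
h(\theta):=\frac{|\eta|^2}{2k}.
\]
By the Cauchy--Schwarz inequality, $h(\theta+\theta')\le h(\theta)+h(\theta')$.
Equation \eqref{eq:zint} takes the form
\begin{equation}\label{eq:Zint}
\hat Z=L_0\hat Z_0+\mathcal B(\hat Z,\hat Z),\qquad
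\mathcal B(U,V)(T):=\int_0^TL_1(T-S)\,(U*V)(S)\,dS,
\end{equation}
where $L_0(T)=e^{i\xi_1t}\KK_0(t,\xi)$ and
$L_1(T)=-k\xi_1e^{i\xi_1t}\KK_1(t,\xi)$ with $t=T/\delta^2$. Let
\[
\Sigma:=\{T\in\mathbb C;\ |T|\le1,\ 0\le\arg T\le\tfrac\pi4\}.
\]
Since $r-\xi_1\le\delta^2h$, Lemma \ref{lem:K} gives
\begin{equation}\label{eq:L}
|L_0(T)|+k^{-1}|L_1(T)|\le C_0e^{|T|h},\qquad T\in\Sigma,\ k>0 .
\end{equation}

Fix $0\le\varphi\in C_c^\infty$ with integral $1$ and support in
$\{1\le k\le\frac32,\ h\le1\}$. We take $Z_0=b_0+\zeta_0$, where
\begin{equation}\label{eq:lowdata}
\hat b_0=\frac{iA}n\sum_{j=n+1}^{2n}4^j\varphi(2^jk,2^{j/2}\eta),\qquad
\hat\zeta_0=\frac1A\varphi .
\end{equation}
Then $\|\hat b_0\|_1=A$ and
$\supp\hat b_0\subset\{2^{-2n}\le k\le2^{-n},\ h\le1\}$. On the support of
$\hat z_0$ we have $|\xi'|^2/\xi_1^2=2\delta h/k\le1$, as required.

The $j$-th term of $b_0$ gives a part of $z_0$ with frequency comparable to
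$2^{-j}\delta$ and $L^2$ norm $C2^j\delta^{-1}A/n$. The term $\zeta_0$ gives a
part with frequency comparable to $\delta$ and $L^2$ norm $C\delta^{-1}/A$.
Therefore
\begin{equation}\label{eq:size}
\|\nabla f_0\|_{\dot B^1_{2,q}}\le C\big(A^{-1}+An^{\frac1q-1}\big),\qquad
\supp\hat f_0\subset\{|\xi|\le3\delta\}.
\end{equation}

\begin{prop}\label{prop:low}
There is $A_0$ with the following property. For each $A\ge A_0$ there is $n_0(A)$
such that $T_*\le\delta^{-2}$ whenever $n\ge n_0(A)$ and $0<\delta\le2^{-3n}$.
\end{prop}

Theorem \ref{thm:blowup} (i) follows from this proposition and \eqref{eq:size},
by letting $A\to\infty$ with $n\ge\max\{n_0(A),e^A\}$ and $\delta=2^{-3n}$.

To prove the proposition, let $\hat Z$ and $\hat b$ be the solutions of
\eqref{eq:Zint}, entire in $T$, with data $\hat Z_0$ and $\hat b_0$. Put
$\hat\zeta=\hat Z-\hat b$. The two sequences of iterates agree for $k<1$, so
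$\hat\zeta$ is supported in $\{k\ge1\}$.

\subsection{Estimates for complex time}

\begin{lem}\label{lem:CK}
There are constants $C,C_1$ such that, if $2^n\ge CA$, then
\begin{gather}
\int\sup_{T\in\Sigma}|\hat Z|\,e^{h-C_1Ak}\,d\theta\le CA,\label{eq:CK1}\\
\int\sup_{T\in\Sigma}\big(e^{(2-|T|)h}|\hat b|\big)d\theta\le CA,\qquad
\int\sup_{T\in\Sigma}\big(e^{(2-|T|)h}|\hat b-L_0\hat b_0|\big)d\theta
\le CA^22^{-n}.\label{eq:CK2}
\end{gather}
\end{lem}

\begin{proof}
For $\Lambda>0$ and $a\in\{0,1\}$ we use the Cauchy--Kovalevskaya type norm
\[
\|U\|_W:=\int_{k>0}\sup_{T\in\Sigma}W|U|\,d\theta,\qquad
W(T,\theta):=e^{(2-|T|)h+\Lambda(a-|T|)k}.
\]
The weight is submultiplicative in $\theta$. For $S$ on the segment $[0,T]$,
\eqref{eq:L} gives
\[
W(T)|L_1(T-S)|\le C_0ke^{-\Lambda k|T-S|}W(S).
\]
Hence $\|\mathcal B(U,V)\|_W\le C_0\Lambda^{-1}\|U\|_W\|V\|_W$.

Suppose that the linear term has norm at most $K$ and that $\Lambda\ge4C_0K$.
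Then all iterates have norm at most $2K$. By Fatou's lemma so does their limit,
whose nonlinear term then has norm at most $4C_0K^2/\Lambda$. For $\hat Z$ we take
$a=0$, $K=2e^2C_0A$ and $\Lambda=4C_0K=:C_1A$. For $\hat b$ we take $a=1$,
$K=e^3C_0A$ and $\Lambda=2^n$.
\end{proof}

\subsection{Amplification of the short wave}
Define
\[
E(T,\theta):=e^{-T(k^2+ih)},\qquad
b_\infty(T):=\frac{iA}2\int e^{-iTh}\varphi\,d\theta,\qquad
B(T):=\int_0^Tb_\infty(S)\,dS,
\]
\[
\zeta_\infty(T,\theta):=\tfrac12E(T,\theta)e^{-ikB(T)}\hat\zeta_0(\theta).
\]

\begin{lem}\label{lem:limit}
Fix $A$, and fix $T_0\in\Sigma$ with $\im T_0>0$. As $n\to\infty$, with any choice
of $\delta\le2^{-3n}$,
\[
\int_{k<2}|\hat\zeta(T_0)-\zeta_\infty(T_0)|\,d\theta\to0 .
\]
\end{lem}

\begin{proof}
We first take the limit of the kernels. For $r<\frac12$ put
$\omega=r\sqrt{1-r^2}$ and
$E_\pm=\exp\{T\delta^{-2}(-r^2+i\xi_1\pm i\omega)\}$. Then
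\[
L_0=\frac{E_++E_-}2+\frac{r^2}{2i\omega}(E_+-E_-),\qquad
L_1=\frac{k\xi_1}{2i\omega}(E_--E_+).
\]
Consider a region in which $k\ge2^{-2n}$ and $k,h$ are bounded independently of
$n$. There $\delta/k\le2^{-n}$, and uniformly
\[
\frac\omega{\xi_1}\to1,\qquad\frac{r^2}{\delta^2}-k^2\to0,\qquad
\frac{\omega-\xi_1}{\delta^2}
=\frac{2h\xi_1}{r+\xi_1}+O(\delta)=h+o(1).
\]
Moreover $|E_+|\le e^{-2^n\im T}$. Thus, for fixed $T\in\Sigma$ with $\im T>0$,
\begin{equation}\label{eq:kernel}
L_0-\tfrac12E\to0,\qquad L_1-\tfrac k{2i}E\to0
\end{equation}
uniformly in such a region.

Now let $T$ and $S$ lie on the segment $(0,T_0]$, and put
$\|g\|_T=\int_{0<k<2}e^{(2-|T|)h}|g|\,d\theta$. We claim that
\begin{equation}\label{eq:approxid}
\|\hat b(S)*\zeta_\infty(S)-b_\infty(S)\zeta_\infty(S)\|_S\to0 .
\end{equation}
By \eqref{eq:CK2} and \eqref{eq:kernel}, we may replace $\hat b(S)$ by
$\frac12e^{-iSh}\hat b_0$. This function is bounded in $L^1$ and its support
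shrinks to the origin. Its integral is $b_\infty(S)$, because $h$ is invariant
under the dilations in \eqref{eq:lowdata}. Since $\zeta_\infty(S)$ is smooth with
compact support in $\{k\ge1\}$, the claim follows.

The function $\hat\zeta*\hat\zeta$ vanishes for $k<2$. So in this region
\[
\hat\zeta=L_0\hat\zeta_0+2\mathcal B(\hat b,\hat\zeta),\qquad
\zeta_\infty(T)=\tfrac12E(T)\hat\zeta_0
+2\int_0^T\tfrac k{2i}E(T-S)b_\infty(S)\zeta_\infty(S)\,dS .
\]
Subtracting, we get
$\hat\zeta-\zeta_\infty=2\mathcal B(\hat b,\hat\zeta-\zeta_\infty)+\mathcal R$, where
\[
\mathcal R(T)=(L_0-\tfrac12E)\hat\zeta_0+2\int_0^T
\big\{L_1(T-S)(\hat b*\zeta_\infty)(S)
-\tfrac k{2i}E(T-S)(b_\infty\zeta_\infty)(S)\big\}dS .
\]
By \eqref{eq:L} and \eqref{eq:CK2}, $\|\mathcal R(T)\|_T$ is bounded uniformly in
$n$ and $T$. It tends to $0$ for each $T$, by \eqref{eq:kernel},
\eqref{eq:approxid} and dominated convergence. Also
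$d(T):=\|\hat\zeta(T)-\zeta_\infty(T)\|_T$ is bounded for each $n$, since
$\hat\zeta$ agrees for $k<2$ with a difference of two iterates, and
\[
d(T)\le CA\int_0^Td(S)\,|dS|+\|\mathcal R(T)\|_T .
\]
Gronwall's inequality gives $d(T_0)\to0$.
\end{proof}

\subsection{A bound for solutions that do not blow up}
Let $H(T)$ be the harmonic measure of $\partial\Sigma\setminus[0,1]$ in $\Sigma$.
It is positive in the interior and tends to $0$ as $T\to\frac12$. The function
$B/A$ does not depend on $A$, and
$\im B(\frac12)\ge\frac A4\cos\frac12>\frac A5$. Also $\re E(\frac12,\theta)>0$ on
$\supp\varphi$.

We can therefore fix an interior point $T_0$ near $\frac12$ and a radius
$0<R\le\frac12$, independent of $A,n,\delta$, such that the disc
$D_0=\{|T-T_0|\le R\}$ lies in the interior of $\Sigma$ and
\begin{equation}\label{eq:T0}
R^2\le H\le\frac1{20C_1}\ \text{ on }D_0,\qquad
\im B(T_0)\ge\frac A5,\qquad
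\re E(T_0,\cdot)\ge c>0\ \text{ on }\supp\varphi .
\end{equation}
Fix also $\chi\in C_c^\infty((\frac12,2))$ with $\chi=1$ on $[1,\frac32]$.

\begin{lem}\label{lem:apriori}
Let $n$ be as in Lemma \ref{lem:CK}, and suppose that $T_*>\delta^{-2}$. Then
\[
\Big|\int\chi(k)\hat\zeta(T_0,\theta)e^{ikX}\,d\theta\Big|\le C_2A
\qquad\text{whenever }\im X=\frac A{10},
\]
where $C_2$ is independent of $A$, $n$ and $\delta$.
\end{lem}

\begin{proof}
\emph{Step 1: holomorphic continuation.}
By assumption, $\sup_{0\le T\le1}\|\hat Z(T)\|_1$ is finite. Let $M_*$ be the
larger of this number and the right side of \eqref{eq:CK1}. We have no bound for
$M_*$, and only its finiteness will be used.

For a compact set $Q\subset\{k>0\}$, the function
\[
T\mapsto\int_Q|\hat Z(T,\theta)|\,e^{H(T)(h-C_1Ak)}\,d\theta
\]
is bounded, and it is subharmonic in the interior of $\Sigma$, because the
logarithm of the integrand is subharmonic. It is continuous up to the boundary
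except at $T=0,1$. Its boundary values are at most $M_*$, both on $(0,1)$, where
$H=0$, and on the remaining part, where $H=1$ and \eqref{eq:CK1} applies. By the
maximum principle it is at most $M_*$ throughout. Exhausting $\{k>0\}$ and using
\eqref{eq:T0}, we find
\begin{equation}\label{eq:cont}
\int|\hat Z(T,\theta)|\,e^{R^2h-Ak/20}\,d\theta\le M_*,\qquad T\in D_0 .
\end{equation}

For $0<s\le R$ let
\[
U_s:=\big\{(T,X,Y)\in\mathbb C^4;\ |T-T_0|<s,\ |\im X-\tfrac A{10}|<s,\
|\im Y|<s\big\}.
\]
Since $R|\eta|\le R^2h+k/2$ and $A\ge20$, we have
$|e^{i(kX+\eta\cdot Y)}|\le e^{R^2h-Ak/20}$ on $U_R$. By \eqref{eq:cont} and
\eqref{eq:CK2}, the Fourier integrals of $\hat Z$ and $\hat b$ converge
absolutely on $U_R$ and define bounded holomorphic functions $Z$ and $b$, with
$|b|\le CA$. For each $\theta$, \eqref{eq:Zint} implies the Fourier transform of
the differential equation at all complex $T$. So $\zeta=Z-b$ satisfies
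\begin{equation}\label{eq:zeta}
\partial_X^2(\zeta^2+2b\zeta)=P_\delta\zeta\quad\text{in }U_R .
\end{equation}

\emph{Step 2: a bound independent of $M_*$.}
The function $\zeta^2+2b\zeta$ contains only frequencies $k\ge1$. The multiplier
$-1/\max\{1,k^2\}$ belongs to $H^1(\R)$, so it acts by convolution with a function
in $L^1(\R)$. We apply it to \eqref{eq:zeta} in the variable $\re X$, under whose
translations $U_s$ is invariant. This gives
\[
\sup_{U_s}|\zeta^2+2b\zeta|\le C\sup_{U_s}|P_\delta\zeta| .
\]
Put $N(s)=\sup_{U_s}|\zeta|$. For $s<s'\le R$, Cauchy's estimates yield
\[
N(s)^2\le CAN(s)+C(s'-s)^{-3}N(s'),
\]
and therefore
\[
N(s)\le CA+C(s'-s)^{-3}+\tfrac1{16}N(s').
\]
We iterate this along $s_i=R(1-2^{-i})$, $i\ge1$. Since $N(R)<\infty$ and
$\sum8^i16^{-i}<\infty$, we obtain $N(R/2)\le CA$. Finally, the multiplier
$\chi(k)$ also acts by convolution with an integrable function in $\re X$.
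Evaluating at $T=T_0$, $Y=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
Fix $A$, and suppose that $T_*>\delta^{-2}$ along a sequence of parameters with
$n\to\infty$. We apply Lemma \ref{lem:apriori} at $X=\re B(T_0)+iA/10$ and pass to
the limit by Lemma \ref{lem:limit}. By \eqref{eq:T0},
\[
C_2A\ge\frac1{2A}\re\int E(T_0,\theta)\,e^{k(\im B(T_0)-A/10)}\varphi\,d\theta
\ge\frac c{2A}\,e^{A/10}.
\]
This is impossible if $A$ is larger than some constant $A_0$.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Under (b), the norm dominates $\|f\|_\YY$ up to a constant, and Theorem
\ref{thm:global} applies. If the condition on $(s_L,q_L)$ fails, the norms of the
data in Theorem \ref{thm:blowup} (i) tend to $0$. If the condition on $(s_H,q_H)$
fails, the same is true of the data in Theorem \ref{thm:blowup} (ii).
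\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nu}]
A function $v$ solves \eqref{eq:main} with viscosity $1$ if and only if
$u=\nu v(t/\nu,x/\nu)$ solves it with viscosity $\nu$. The data of $v$ are
$g=(\nu^{-1}f_0(\nu x),f_1(\nu x))$, and
\[
\|g\|_\YY\le C\|(\nabla g_0,g_1)\|_{\dot B^1_{2,1}}
+C\|\nabla g_0\|_{\dot B^{3/2}_{2,1}}
\le C\nu^{-1/2}\|(\nabla f_0,f_1)\|_{H^2}.
\]
So the lower bound follows from Theorem \ref{thm:global}.

For the upper bound, we take for $g$ the data of Proposition \ref{prop:low} with
$A=A_0$, $n=n_0(A_0)$ and $\delta=2^{-3n}\nu$. Then $f_1=0$, and $z[f_0]$ is a
fixed multiple of $\nu Z_0(c_1x_1,c_2\sqrt\nu\,x')$, where $Z_0,c_1,c_2$ do not
depend on $\nu$. Its frequencies are bounded and satisfy $\xi_1\ge c>0$. Hence
$\|f_0\|_{H^{N+1}}\le C\sqrt\nu$, and these data blow up.
\end{proof}

\end{document}
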